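\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\cG{{\mathcal G}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Gal{{\rm Gal}}
\def\eps{\varepsilon}

\begin{document}

\title[$S$-integral preperiodic points for monomial semigroups]
{A short proof of uniform finiteness of $S$-integral preperiodic points for monomial semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Young proved that a finitely generated semigroup of monomials over a number field has only finitely many preperiodic points which are $S$-integral relative to a non-preperiodic point $\beta$, with an effective bound that is uniform for $\beta$ of bounded degree. We give a short proof of this theorem. Apart from the standard lower bound for linear forms in logarithms, it is elementary: a single determinant takes the place of quantitative equidistribution, and a norm computation takes the place of the factorisation theory of binomials.
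\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, an algebraic closure $\overline K$, and a finite set $S$ of places of $K$ which includes every archimedean place. A point $\alpha \in \overline K$ is called \emph{$S$-integral relative to} $\beta \in \overline K$ if, away from $S$, a conjugate of $\alpha$ and a conjugate of $\beta$ never have the same reduction in $\P^1$. Explicitly,
\begin{equation} \label{eq:integral}
|\alpha'-\beta'| = \max(1,|\alpha'|) \max(1,|\beta'|)
\end{equation}
for all $K$-conjugates $\alpha'$ of $\alpha$ and $\beta'$ of $\beta$, and every absolute value on $\overline K$ lying over a place outside $S$. The motivating problem is the following.

\begin{conjecture}[Ih] \label{conj:Ih}
If $f \in K(z)$ has degree at least $2$ and $\beta$ has infinite forward orbit under $f$, then only finitely many points with finite forward orbit are $S$-integral relative to $\beta$.
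\end{conjecture}

For power maps this is a theorem of Baker, Ih and Rumely \cite{BIR}, which Yap \cite{Yap} made uniform for $\beta$ of bounded degree. Related finiteness results for division points of finitely generated groups are due to Grant and Ih \cite{GI} and Habegger and Ih \cite{HI}. Padhy and Rout \cite{PR} have recently carried Yap's method over to backward orbits of power maps.

Young \cite{Young} extended Conjecture~\ref{conj:Ih} to the semigroup $\cG = \langle f_1,\ldots,f_s \rangle$ generated under composition by several rational maps. For indices $i_1,i_2,\ldots \in \{1,\ldots,s\}$, write
$$
f_{i_1 \cdots i_j} = f_{i_j} \circ \cdots \circ f_{i_1},
$$
the empty word giving the identity. A point $\alpha$ is \emph{preperiodic} for $\cG$ if
\begin{equation} \label{eq:preper}
f_{i_1 \cdots i_m}(\alpha) = f_{i_1 \cdots i_\ell}(\alpha)
\end{equation}
for some $m > \ell \geq 0$ and some $i_1,\ldots,i_m$. Our purpose is to give a simpler proof of Young's main result \cite[Theorem~1.5]{Young}.

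\begin{theorem}[Young] \label{thm:main}
Let $\cG$ be generated by the maps $f_i(z) = a_i z^{d_i}$, $1 \leq i \leq s$, where $a_i \in K^*$, $d_i \in \Z$ and $|d_i| \geq 2$. For each $D \geq 1$ there is an effectively computable constant $C = C(\cG,S,[K:\Q],D)$ with the following property. If $\beta \in \overline K$ is not preperiodic for $\cG$ and $[K(\beta):K] \leq D$, then at most $C$ points of $\overline K$ are both preperiodic for $\cG$ and $S$-integral relative to $\beta$.
\end{theorem}

The dependence of $C$ on $D$ is left implicit in \cite{Young}, and it cannot be avoided. For example, take $K=\Q$, $S = \{\infty\}$, $\cG = \langle z^2 \rangle$ and $\beta = 2^{1/D}$. Since $\beta^D-1=1$, every $D$-th root of unity is $S$-integral relative to $\beta$.

The proof in \cite{Young}, which is the only earlier one we know, attaches a canonical height and an adelic measure to each sequence of generators. It shows that these measures have uniformly H\"older continuous potentials on the Berkovich line, and then applies the quantitative equidistribution theorem of Favre and Rivera-Letelier \cite{FRL} to a truncated logarithm. The conjugates near the singularity are counted separately. They are controlled by linear forms in logarithms, together with theorems of Capelli and Schinzel on the factorisation of binomials. Of these tools we keep only the bound for linear forms in logarithms.

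The idea is to estimate the roots of a binomial which are \emph{not} conjugate to the point of interest. Let $\alpha \neq 0$ be preperiodic, and put $L = K(\beta)$ and $x = \alpha/\beta$. Some power $x^n$ lies in $L$, and
$$
\mathrm{N}_{L(x)/L}(1-x) = \frac{1-x^n}{\prod_{y} (1-y)},
$$
where $y$ runs over those roots of $X^n-x^n$ which are not $L$-conjugates of $x$. We need a lower bound for this norm at the places above $S$. Linear forms in logarithms handle the numerator. For the denominator we need only an \emph{upper} bound, so roots close to $1$ do no harm, and Hadamard's inequality gives one with an error of $O(\sqrt n \log n)$ in the logarithm. The main term is $[L(x):L]\,h(x)$. For a suitable $n$ this is at least a constant multiple of Euler's function $\varphi(n)$, and so $n$ is bounded.

Several parts of the argument have earlier sources. Playing integrality against the product formula is the strategy of \cite{BIR}, and obtaining uniformity from estimates linear in $h(\beta)$ is that of \cite{Yap}. Sections~\ref{sec:preper} and~\ref{sec:dist} are pared-down forms of arguments in \cite[Lemma~2.2, Proposition~4.1 and Theorem~5.1]{Young}, proved here in full. Comparing a factor of a binomial with the whole binomial is familiar from the theory of primitive divisors \cite{Sch}, where it is done by M\"obius inversion. Hadamard's inequality was applied to discriminants by Mahler \cite{Mah}, and determinants with derivative rows, like bounds of the shape $\sqrt n \log n$, are well known in the study of algebraic numbers close to $1$; see \cite{Mig} and the survey \cite{Am}. Comparisons between the order and the degree of a radical, as in Lemma~\ref{lem:degree}, are also classical; see \cite{Ris}. Our contribution is to apply the determinant to the complementary factor, which removes the need for equidistribution.

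Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:binom} contains the two facts about binomials on which the proof rests. In Section~\ref{sec:preper} we bound the height of $\alpha$ from above and that of $\alpha/\beta$ from below, and in Section~\ref{sec:dist} we apply linear forms in logarithms. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries} \label{sec:prelim}

Let $L \subset \overline K$ be a number field, with set of places $M_L$. For each $v \in M_L$, choose an absolute value $|\cdot|_v$ on $\overline K$ which induces $v$ on $L$ and restricts to the standard real or $p$-adic absolute value on $\Q$. Put $\eps_v = [L_v:\Q_v]/[L:\Q]$. Then $\sum_{v \mid \infty} \eps_v = 1$, and the product formula reads $\sum_{v \in M_L} \eps_v \log |\gamma|_v = 0$ for $\gamma \in L^*$.

\subsection{Heights and local heights}

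The absolute logarithmic height of $\gamma \in L$ is
$$
h(\gamma) = \sum_{v \in M_L} \eps_v \log \max(1,|\gamma|_v).
$$
It does not depend on $L$, and it satisfies $h(\gamma\gamma') \leq h(\gamma)+h(\gamma')$ and $h(\gamma^k) = |k| h(\gamma)$ for $\gamma \neq 0$ and $k \in \Z$. By Northcott's theorem, the number of algebraic numbers whose degree and height are below given bounds is finite, and effectively bounded. See \cite[Chapter~1]{BG} for these facts.

For $z \in \overline K \setminus \{0,1\}$, we measure the $v$-adic proximity of $z$ to $1$ by
$$
\lambda_v(z) = \log \frac{\max(1,|z|_v)}{|1-z|_v}.
$$
We have $\lambda_v(1/z) = \lambda_v(z)$, and $\lambda_v(z) \geq 0$ when $v$ is non-archimedean. If $c \neq 0,1$, then the roots $z$ of $X^n-c$ satisfy $|z|_v^n = |c|_v$ and $\prod_z (1-z) = 1-c$. Hence
\begin{equation} \label{eq:distribution}
\sum_{z^n = c} \lambda_v(z) = \lambda_v(c).
\end{equation}

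\subsection{Linear forms in logarithms}

The one deep result we use is due to Matveev \cite{Mat} at archimedean places and to Yu \cite{Yu} at the others. The statement below is \cite[Proposition~3.10]{BEG}, with the explicit constant suppressed.

\begin{theorem} \label{thm:logs}
Let $\gamma_1,\ldots,\gamma_r \in L^*$ with $r \geq 2$, let $b_1,\ldots,b_r \in \Z$, and let $B \geq \max(3,|b_1|,\ldots,|b_r|)$. If $\gamma = \gamma_1^{b_1} \cdots \gamma_r^{b_r} \neq 1$, then for every $v \in M_L$,
$$
-\log |1-\gamma|_v \leq C_1 (\log B) \prod_{i=1}^r \big(1+h(\gamma_i)\big),
$$
where $C_1$ is effectively computable in terms of $r$, $[L:\Q]$ and the place of $\Q$ below $v$.
\end{theorem}

The same bound holds for $\lambda_v(\gamma)$, since this equals either $-\log|1-\gamma|_v$ or $-\log|1-\gamma^{-1}|_v$.

\section{Roots of binomials over number fields} \label{sec:binom}

In this section $L$ is any number field. We first show that a radical over $L$ is a root of a binomial whose degree is not much larger than its own.

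\begin{lemma} \label{lem:degree}
Suppose that some positive power of $x \in \overline K^*$ lies in $L$. Then $x^n \in L$ for some $n \geq 1$ with $\varphi(n) \leq [L(x):\Q]$.
\end{lemma}

\begin{proof}
Let $\mu_w$ be the group of all roots of unity in $E = L(x)$, where $w$ is its order. Put $F = L(\mu_w)$ and $e = [E:F]$. Every $L$-conjugate of $x$ is $x$ times a root of unity. Therefore $\mathrm{N}_{E/F}(x)/x^e$ is a root of unity in $E$, so it lies in $\mu_w$, and $x^e \in F$. The extension $F/L$ is Galois, and for $\sigma \in \Gal(F/L)$ the quotient $\sigma(x^e)/x^e$ likewise lies in $\mu_w$. Thus $x^{ew} \in L$. Finally,
$$
\varphi(ew) \leq e \varphi(w) \leq [E:F][F:\Q] = [E:\Q],
$$
so we may take $n = ew$.
\end{proof}

The next estimate is our substitute for equidistribution. Note that the bound is independent of $L$ and $c$.

\begin{prop} \label{prop:det}
Let $c \in L \setminus \{0,1\}$, and let $\cY$ be a $\Gal(\overline K/L)$-invariant set of roots of $X^n-c$. Then
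$$
-\sum_{v \mid \infty} \eps_v \sum_{y \in \cY} \lambda_v(y) \leq 2\sqrt n \log(2n).
$$
\end{prop}

\begin{proof}
We may assume that $\cY = \{y_1,\ldots,y_r\}$ with $1 \leq r \leq n$. The quotients $y_i/y_j$ are roots of unity and $\cY$ is Galois invariant, so
$$
\Delta = \prod_{i \neq j} (1-y_i/y_j)
$$
is a non-zero algebraic integer in $L$. Consequently
\begin{equation} \label{eq:disc}
\sum_{v \mid \infty} \eps_v \log |\Delta|_v \geq 0.
\end{equation}

Fix an archimedean place $v$, and embed $\overline K$ in $\C$ so that $|\cdot|_v$ is the usual modulus. The $y_i$ have a common modulus $t$. Inverting all of them changes neither $\Delta$ nor the $\lambda_v(y_i)$, so in estimating these at $v$ we may suppose that $t \leq 1$. Put $u_i = t/y_i$ and $Q(X) = \prod_i (X-u_i)$. Then $|u_i|=1$ and $|t-u_i| = |1-y_i|$, whence
$$
\prod_{i<j} |u_i-u_j| = |\Delta|_v^{1/2} \qquad \text{and} \qquad \log |Q(t)| = -\sum_{y \in \cY} \lambda_v(y).
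$$

Let $k = \lceil \sqrt n \, \rceil$, and consider the linear map
$$
P \longmapsto \left( P(u_1),\ldots,P(u_r), \ P(t), \frac{P'(t)}{1!}, \ldots, \frac{P^{(k-1)}(t)}{(k-1)!} \right) \in \C^{r+k}
$$
on complex polynomials of degree less than $r+k$. Its determinant is the same in every basis consisting of monic polynomials of degrees $0,1,\ldots,r+k-1$. In the basis
$$
1, X, \ldots, X^{r-1}, \ Q, (X-t)Q, \ldots, (X-t)^{k-1}Q
$$
the matrix is block triangular. One diagonal block is the Vandermonde matrix of the $u_i$, and the other is triangular with all $k$ diagonal entries equal to $Q(t)$. So the determinant has modulus $|\Delta|_v^{1/2} |Q(t)|^k$.

Now use the basis of monomials $X^j$. Each row has $r+k \leq 2n$ entries. Those in the first $r$ rows have modulus $1$. In the row of the $\ell$-th derivative, the non-zero entries are $\binom{j}{\ell} t^{j-\ell} \leq (2n)^\ell$. By Hadamard's inequality, the modulus of the determinant is at most the product of the Euclidean lengths of the rows. Since $r \leq k^2$, this gives
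$$
|\Delta|_v^{1/2} |Q(t)|^k \leq (2n)^{r/2} \prod_{\ell=0}^{k-1} (2n)^{\ell+1/2} = (2n)^{(r+k^2)/2} \leq (2n)^{k^2}.
$$
Taking logarithms and dividing by $k$, we get
$$
\frac{1}{2k} \log |\Delta|_v - \sum_{y \in \cY} \lambda_v(y) \leq k \log(2n) \leq 2 \sqrt n \log(2n).
$$
To finish, multiply by $\eps_v$, sum over $v \mid \infty$, and use \eqref{eq:disc}.
\end{proof}

\section{Heights of preperiodic points for monomial semigroups} \label{sec:preper}

From now on, $\cG$, $D$ and $\beta$ are as in Theorem~\ref{thm:main}, and $\alpha \in \overline K^*$ is preperiodic for $\cG$. Each $f_i$ preserves $\{0,\infty\}$, so $0$ is preperiodic and $\beta \neq 0$. We set
$$
L = K(\beta), \qquad x = \alpha/\beta, \qquad H = h(a_1)+\cdots+h(a_s),
$$
and let $T$ be the set of places of $L$ above $S$. Thus $[L:\Q] \leq D[K:\Q]$ and $|T| \leq D|S|$. All constants implied by $\ll$ and $\gg$ are effectively computable in terms of $\cG$, $S$, $[K:\Q]$ and $D$. Given indices $i_1,i_2,\ldots$, we write $\delta_j = d_{i_1} \cdots d_{i_j}$, with $\delta_0 = 1$.

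\begin{lemma} \label{lem:relation}
There are integers $N \geq 1$ and $k_1,\ldots,k_s$ with $|k_i| \leq 3N$ such that $\alpha^N = a_1^{k_1} \cdots a_s^{k_s}$. In particular, $h(\alpha) \leq 3H$.
\end{lemma}

\begin{proof}
For each $j \geq 0$ we can write
$$
f_{i_1 \cdots i_j}(z) = a_1^{e_1} \cdots a_s^{e_s} z^{\delta_j}, \qquad e_i \in \Z, \quad |e_1|+\cdots+|e_s| \leq |\delta_j|-1.
$$
This follows by induction on $j$, because $|d_i|(|\delta_j|-1)+1 \leq |d_i\delta_j|-1$. Hence \eqref{eq:preper} gives a relation of the stated form with $N = |\delta_m-\delta_\ell|$ and $|k_i| \leq |\delta_m|+|\delta_\ell|$. As $|\delta_m| \geq 2|\delta_\ell|$, we have $|\delta_m|+|\delta_\ell| \leq 3(|\delta_m|-|\delta_\ell|) \leq 3N$.
\end{proof}

We next use the hypothesis that $\beta$ is not preperiodic.

\begin{lemma} \label{lem:gap}
We have $h(x) \gg 1+h(\beta)$. In particular, $x$ is not a root of unity.
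\end{lemma}

\begin{proof}
Extend the word in \eqref{eq:preper} to an infinite one by repeating the block $i_{\ell+1},\ldots,i_m$. Put $\alpha_j = f_{i_1 \cdots i_j}(\alpha)$ and $\beta_j = f_{i_1 \cdots i_j}(\beta)$, so that $\beta_j = \alpha_j x^{-\delta_j}$. The sequence $(\alpha_j)$ is eventually periodic. Each $\alpha_j$ is therefore preperiodic for $\cG$, and $h(\alpha_j) \leq 3H$ by Lemma~\ref{lem:relation}.

On the other hand, the $\beta_j$ are distinct elements of $L$, because $\beta$ is not preperiodic. By Northcott's theorem, $h(\beta_j) > 3H+1$ for some $j \ll 1$. For this $j$ we have $|\delta_j| \ll 1$ and
$$
|\delta_j| \, h(x) \geq h(\beta_j)-h(\alpha_j) > 1.
$$
Thus $h(x) \gg 1$, and then $1+h(\beta) \leq 1+3H+h(x) \ll h(x)$.
\end{proof}

\section{A bound on the distance from a power of $\alpha/\beta$ to $1$} \label{sec:dist}

The exponent $N$ of Lemma~\ref{lem:relation} may be far larger than the degree of $\alpha$. We can nevertheless apply Theorem~\ref{thm:logs} to any power of $x$ which lies in $L$.

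\begin{lemma} \label{lem:dist}
If $n \geq 1$ and $x^n \in L$, then $\lambda_v(x^n) \ll h(x) \log(3n)$ for all $v \in T$.
\end{lemma}

\begin{proof}
With $N$ and $k_i$ as in Lemma~\ref{lem:relation}, put $m_i = \lfloor nk_i/N \rfloor$, so that $|m_i| \leq 3n$. Define $b \in L^*$ by
$$
x^n = b \, a_1^{m_1} \cdots a_s^{m_s} \beta^{-n}.
$$
Then $b^N = \prod_i a_i^{nk_i-Nm_i}$. These exponents lie in $[0,N)$, so $h(b) \leq H$. By Lemma~\ref{lem:gap} we have $x^n \neq 1$. Applying Theorem~\ref{thm:logs} to $b,a_1,\ldots,a_s,\beta$ with $B = 3n$, and then Lemma~\ref{lem:gap} again, we obtain
$$
\lambda_v(x^n) \ll (1+h(\beta)) \log(3n) \ll h(x) \log(3n),
$$
as claimed.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Keep the notation of Section~\ref{sec:preper}, and suppose that $\alpha$ is $S$-integral relative to $\beta$. Let $\cZ$ be the set of $L$-conjugates of $x$. By Lemmas~\ref{lem:relation} and~\ref{lem:degree}, there is an $n \geq 1$ with
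\begin{equation} \label{eq:n}
x^n \in L \qquad \text{and} \qquad \varphi(n) \leq [L:\Q] \, |\cZ| \ll |\cZ|.
\end{equation}
Let $\cY$ consist of the roots of $X^n-x^n$ which are not in $\cZ$. This set is $\Gal(\overline K/L)$-invariant, and $x^n \neq 1$ by Lemma~\ref{lem:gap}.

Every $z \in \cZ$ satisfies $|z|_v^n = |x^n|_v$ for all $v$, so $\sum_v \eps_v \log \max(1,|z|_v) = h(x^n)/n = h(x)$. The product formula for $\prod_{z \in \cZ}(1-z) \in L^*$ therefore gives
\begin{equation} \label{eq:product}
|\cZ| \, h(x) = \sum_{v \in M_L} \eps_v \sum_{z \in \cZ} \lambda_v(z).
\end{equation}
Each $z \in \cZ$ has the form $\alpha'/\beta$ with $\alpha'$ a $K$-conjugate of $\alpha$. For $v \notin T$, the integrality condition \eqref{eq:integral} yields
$$
0 \leq \lambda_v(z) = \log \frac{\max(|\alpha'|_v,|\beta|_v)}{|\alpha'-\beta|_v} \leq 0.
$$
So only the places in $T$ contribute to \eqref{eq:product}, and by \eqref{eq:distribution},
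$$
|\cZ| \, h(x) = \sum_{v \in T} \eps_v \lambda_v(x^n) - \sum_{v \in T} \eps_v \sum_{y \in \cY} \lambda_v(y).
$$
We bound the first sum by Lemma~\ref{lem:dist}. In the second, the non-archimedean terms are non-negative and may be discarded, while the archimedean terms are covered by Proposition~\ref{prop:det}. Hence
$$
|\cZ| \, h(x) \ll h(x) \log(3n) + \sqrt n \log(2n).
$$
Dividing by $h(x) \gg 1$ and using \eqref{eq:n}, we arrive at
$$
\varphi(n) \ll \sqrt n \log(3n).
$$
But $\varphi(n) \gg n^{2/3}$, because $\varphi(n)/n^{2/3} \geq \prod_{p \mid n} (p-1)/p^{2/3}$ and the factors with $p \geq 5$ exceed $1$. It follows that $n \ll 1$.

Since $\alpha^n \in L$, we conclude that $[\Q(\alpha):\Q] \leq n[L:\Q] \ll 1$. Also $h(\alpha) \leq 3H$ by Lemma~\ref{lem:relation}. By Northcott's theorem, $\alpha$ lies in a finite set which is independent of $\beta$ and has effectively bounded size. Adding one for the preperiodic point $0$ gives the constant $C$. \qed

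\end{document}
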